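\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}
\newtheorem*{remark*}{\bf Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{{\rm div\,}}
\newcommand{\WK}{\mathbf{WK}}
\numberwithin{equation}{section}

\begin{document}

\title[The exact class of vector fields for Gaussian bounds]{Heat kernel bounds for parabolic equations with measurable matrix: the exact class of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which vector fields $b$, taken with a small coupling constant, preserve the two-sided Gaussian bound for $-\nabla\cdot a\cdot\nabla+b\cdot\nabla$ in $\R^d$, $d\geq3$, for \emph{all} measurable uniformly elliptic matrices $a$. The answer is a weighted Kato class $\WK$, defined without reference to any equation. We show that:

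(1) the Gaussian bounds hold if $b$ is the sum of a field in $\WK$ and a divergence-free field in ${\rm BMO}^{-1}$; this covers the Nash class, the form-bounded fields with Kato class divergence, and fields of arbitrary direction that lie in no $L^p_\loc$, $p>\frac d{d-1}$;

(2) the theorems of De Giorgi and Meyers exhaust the a priori bounds on the size of the gradient of a solution to $\nabla\cdot a\cdot\nabla u=0$;

(3) among conditions on $|b|$, membership in $\WK$ is necessary and sufficient;

(4) for a form-bounded $b$, the necessary and sufficient condition on the divergence is $\nabla\Delta^{-1}\dv b\in\WK$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent\textbf{1.~}Let $d\geq3$. Write $a\in(H_{\sigma,\xi})$ if $a$ is a measurable symmetric matrix on $\R^d$ with $\sigma I\leq a\leq\xi I$. We ask when the heat kernel $p$ of
\[
\Lambda=-\nabla\cdot a\cdot\nabla+b\cdot\nabla
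\]
satisfies, for some $N$ and all $t>0$, $x,y\in\R^d$,
\begin{equation}\tag{GB}\label{GB}
N^{-1}t^{-\frac d2}e^{-\frac{N|x-y|^2}{t}}\leq p(t,x,y)\leq Nt^{-\frac d2}e^{-\frac{|x-y|^2}{Nt}}.
\end{equation}

For H\"older continuous $a$ and small times, the natural class of vector fields is the Kato class $\mathbf K^{d+1}$ \cite{Z}. For measurable $a$ the gradient of the unperturbed kernel is unbounded, and the right class has not been identified. Since Aronson's work \cite{A}, larger and larger sufficient classes have been found. In particular, Kinzebulatov and Sem\"enov treated the Nash class \cite{KS2} and the form-bounded fields whose divergence is in the Kato class $\mathbf K^d$ \cite{KS1}. Their theorems apply to all $a\in(H_{\sigma,\xi})$ at once, and ask that some norm of $b$ be small in terms of $\sigma$, $\xi$. We find the necessary and sufficient condition for a theorem of this kind.

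\begin{definition*}
A family $\mathcal B$ of bounded vector fields is \emph{universal} if for every $K\geq1$ and every $\sigma\geq\sigma_0(K)$ the bound \eqref{GB} holds, with one constant $N$, for all $a\in(H_{\sigma,K\sigma})$ and all $b\in\mathcal B$.
\end{definition*}

Taking $\sigma$ large is the same as multiplying $b$ by a small constant.

\begin{definition*}
For $0<\theta\leq\frac12$, let $\mathcal W_\theta$ be the set of lower semicontinuous $W:\R^d\to\,]0,\infty]$, $W\not\equiv\infty$, such that
\[
\Big(\fint_{B(y,r)}W^{2+\theta}\Big)^{\frac1{2+\theta}}\leq\frac1\theta\Big(1+\frac{|y-z|}r\Big)^{1-\theta}W(z)\quad\text{for all }y,z\in\R^d,\ r>0.
\]
\end{definition*}

\begin{definition*}
For a function or vector field $F\in L^1_\loc$ put
\[
[F]_\theta(x,r):=\sup_{W\in\mathcal W_\theta}\frac{\int_{B(x,r)}|F|W}{\int_{B(x,r)}W},\qquad
\|F\|_\theta:=\sup_{x\in\R^d}\int_0^\infty[F]_\theta(x,r)\,dr.
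\]
We say that $F$ is in the \emph{weighted Kato class} $\WK$ if $\|F\|_\theta<\infty$ for every $\theta$.
\end{definition*}

With the single weight $W=1$ one obtains, up to a constant factor, the Kato norm $\sup_x\int|F(y)||x-y|^{1-d}dy$.

\medskip

\noindent\textbf{2.~}The next proposition locates $\WK$ among the familiar classes. It is proved in Section \ref{prelim}.

\begin{proposition}\label{examples}
{\rm(\textit{i})} {\rm(Nash class.)} $\|F\|_\theta\leq C(d,\theta)\sup_x\int_0^\infty\big(\fint_{B(x,r)}|F|^2\big)^{1/2}dr$.

{\rm(\textit{ii})} {\rm(Kato class divergence.)} $\|\nabla\Delta^{-1}V\|_\theta\leq C(d,\theta)\|(-\Delta)^{-1}|V|\|_\infty$.

{\rm(\textit{iii})} If $F\in\WK$ and $1\leq p<\frac d{d-1}$, then $\sup_x\int_0^\infty\big(\fint_{B(x,r)}|F|^p\big)^{1/p}dr<\infty$.

{\rm(\textit{iv})} There is a compactly supported $F\in\WK$ which lies in no $L^p$, $p>\frac d{d-1}$.
\end{proposition}

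\noindent\textbf{3.~}We turn to the main results. A divergence-free field of class ${\rm BMO}^{-1}$ has the form $\dv S$ with $S$ a skew-symmetric matrix in ${\rm BMO}$, and adding it to $b$ amounts to replacing $a$ by $a+S$.

\begin{theorem}[Two-sided bound]\label{thm1}
For every $K\geq1$ there are $\theta$, $\varepsilon_0>0$ and $N$, depending only on $d$ and $K$, with the following property. Let $a\in(H_{1,K})$, let $S$ be skew-symmetric with $\|S\|_{\rm BMO}\leq K$, and let $\|b\|_\theta\leq\varepsilon_0$. Then the heat kernel of $-\nabla\cdot(a+S)\cdot\nabla+b\cdot\nabla$ satisfies \eqref{GB}.

For unbounded $b$ the heat kernel is the pointwise limit, as $T\to\infty$, of the kernels corresponding to $b\mathbf 1_{\{|b|\leq T\}}$.
\end{theorem}

The necessity of $\WK$ rests on a statement about equations without drift. For $0\leq F\in L^1(B(0,1))$ let
\[
D_K(F):=\sup\int_{B(0,1)}F|\nabla u|,
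\]
the supremum being over all $a\in(H_{1,K})$ and all weak solutions to $\nabla\cdot a\cdot\nabla u=0$ in $B(0,4)$ with $|u|\leq1$.

\begin{theorem}[Converse to the De Giorgi--Meyers estimates]\label{thm2}
{\rm(\textit{i})} For every $K$ there are $\theta$ and $C$ such that $D_K(F)\leq C[F]_\theta(0,1)$ for all $F$.

{\rm(\textit{ii})} For every $\theta$ there are $K$ and $C$ such that $[F]_\theta(0,1)\leq CD_K(F)$ for all $F$.
\end{theorem}

Assertion (\textit{i}) repackages the H\"older estimate of De Giorgi and the higher integrability estimate of Meyers. Assertion (\textit{ii}) says that there are no further estimates on the size of $\nabla u$. Indeed, consider any norm of the form $\|g\|=\sup_{F\in\mathcal F}\int F|g|$, such as a weighted Lebesgue, Lorentz, Orlicz or Morrey norm. It is bounded on the gradients of normalized solutions for each $K$ if and only if it is bounded on the normalized weights of each $\mathcal W_\theta$.

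\begin{theorem}[The exact condition on $|b|$]\label{thm3}
Let $0\leq F\in L^1_\loc$. The family of all bounded vector fields $b$ with $|b|\leq F$ is universal if and only if $F\in\WK$.
\end{theorem}

In the last theorem the vector field is fixed, so cancellations matter. Put
\[
\|b\|_*^2:=\sup_{x,r}r^{2-d}\int_{B(x,r)}|b|^2.
\]
This is finite if $b$ is form-bounded, that is, $\|bf\|_2^2\leq\delta\|\nabla f\|_2^2$ with some $\delta<\infty$ (take $f$ to be a cut-off function). The singular integral operator $\mathsf P=\nabla\Delta^{-1}\dv$ is bounded in the Morrey norm $\|\cdot\|_*$. As in \cite{KS1}, we regularize $b$ by $b_\varepsilon:=e^{\varepsilon\Delta}b$.

\begin{theorem}[The exact condition on $\dv b$]\label{thm4}
Let $b$ be form-bounded or, more generally, let $\|b\|_*<\infty$. The family $\{b_\varepsilon\}_{\varepsilon>0}$ is universal if and only if $\nabla\Delta^{-1}\dv b\in\WK$.
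\end{theorem}

\begin{remark*}
1.~By Theorem \ref{thm4}, the gradient part of a universal form-bounded field must lie in $\mathbf K^{d+1}$. Nothing of the sort holds for a single matrix: if $a=I$, then $b=\nabla\phi$ gives \eqref{GB} for every bounded $\phi$.

2.~Theorem \ref{thm1} keeps a smallness assumption, as do the results of \cite{KS1,KS2} that it extends. We do not know whether $\sigma_0(K)$ can be taken to be $0$ for every field in $\WK$, nor whether the necessity in Theorem \ref{thm4} holds without $\|b\|_*<\infty$. All coefficients in this paper are time-independent.
\end{remark*}

\noindent\textbf{4.~Existing results.}
a) For divergence-free $b$, the Gaussian bounds were proved by Osada \cite{O} for bounded $S$, by Sem\"enov \cite{S} under a multiplicative form-bound on $|b|$, and by Qian and Xi \cite{QX} for $S\in{\rm BMO}$. See also \cite{SSSZ,LP}, and \cite{MP} for recent elliptic theory. We use \cite{QX,LP} as input.

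b) Kinzebulatov and Sem\"enov \cite[Theorems 3A, 3B]{KS1}, extending work of Liskevich and Zhang \cite{LZ}, allow $b$ to be (multiplicatively) form-bounded with $|\dv b|$ of small Kato norm. In the scale-invariant case such $b$ lies in ${\rm BMO}^{-1}$ \cite[Theorem V]{MV}. Hence $b=\dv S+\nabla\Delta^{-1}\dv b$, and their a priori bound follows from Theorem \ref{thm1} and Proposition \ref{examples}(\textit{ii}).

c) The weakest condition on $|b|$ alone that we know of is the smallness of the Nash norm \cite{KS2}. It requires $|b|\in L^2_\loc$ and is covered by Proposition \ref{examples}(\textit{i}); for bounds on a finite time interval see the remark in Section \ref{sect1}. Green function bounds under Lorentz and Stummel--Kato type conditions are in \cite{Sa,Mo}. Proposition \ref{examples}(\textit{iii}),(\textit{iv}) shows that the true threshold of local integrability is $\frac d{d-1}$.

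d) Solutions with large gradients have been constructed to test the exponents in the De Giorgi and Meyers theorems, see e.g.\,\cite{Me,AFS}. There the construction chooses the set on which the gradient is large. In Theorem \ref{thm2}(\textit{ii}) this set is prescribed. The closest work in that respect is by Fischer and Kneuss \cite{FK}, who stretch a prescribed planar set using the covering theorem of Alberti, Cs\"ornyei and Preiss \cite{ACP}.

\medskip

\noindent\textbf{5.~On the proof of Theorem \ref{thm1}.} The gradient of the unperturbed kernel is locally dominated by a weight in $\mathcal W_\theta$. This replaces the pointwise gradient bound in the Duhamel series used in \cite{Z}.

\medskip

\noindent\textbf{6.~On the proof of Theorem \ref{thm2}.} Think of $u$ as a voltage and of $j=a\nabla u$ as a current. Suppose we want to amplify both $\nabla u$ and $j$ by a factor $A$ on given cubes $Q_i$ inside the unit cube. There are two evident obstructions: the power $A^2\sum|Q_i|$ and the voltages $A\ell(Q_i)$ must stay bounded. We show that, up to a loss $A^\varepsilon$, there are no others.

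The cubes are sorted into those best connected in series and those best connected in parallel. This dichotomy, of Dilworth type, and the width function used below are adapted from \cite{ACP}. A change of variables then balances voltage against current. Because they are balanced, the construction can be iterated without loss of ellipticity.

\medskip

\noindent\textbf{7.~On the proofs of Theorems \ref{thm3} and \ref{thm4}.} We plant these solutions in the Newtonian potential, one in each of a sequence of annuli. The drift changes the total current from one annulus to the next, while \eqref{GB} forces the accumulated change to be bounded.

\tableofcontents

\section{Preliminaries}\label{prelim}

We write $W_B$ for the mean of $W$ over $B$ and $\mathcal M$ for the centered maximal operator. Cubes are closed, $\ell(Q)$ is the side length, and $\lambda Q$ is the concentric dilate. The results quoted as (A1)--(A4) are stated in the Appendix.

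\subsection{Weights} The class $\mathcal W_\theta$ contains the constants. It is invariant under sums, positive multiples, translations and dilations, and it grows as $\theta$ decreases. Let $W\in\mathcal W_\theta$, and let $B'\subset B$ be balls or cubes of sizes $r'$, $r$. By definition, with $C=C(d,\theta)$,
\begin{equation}\label{w1}
\Big(\fint_{B'}W^{2+\theta}\Big)^{\frac1{2+\theta}}\leq C(r/r')^{1-\theta}\inf_BW.
\end{equation}
In particular $W_B\leq CW_{B'}$. Therefore, for $B(x',r')\subset B(x,r)$,
\begin{equation}\label{w2}
[F]_\theta(x',r')\leq C(r/r')^d[F]_\theta(x,r),\qquad r[F]_\theta(x,r)\leq C\|F\|_\theta.
\end{equation}
Summing \eqref{w1} over dyadic balls centered at $y$ gives, for $B=B(x,r)$,
\begin{equation}\label{w3}
\int_B|y-z|^{1-d}W(z)dz\leq CW_B\,r^d(r+|x-y|)^{1-d}.
\end{equation}

Weights will be produced by the construction of Coifman and Rochberg \cite{CR}.

\begin{lemma}\label{major}
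Let $s>2$, $0<\alpha<1$, $g\geq0$, and suppose that $g^*(y,R):=\sup_{R'\geq R}(\fint_{B(y,R')}g^s)^{1/s}$ is finite and positive. Assume that
\[
\Big(\fint_{B(y,\rho)}g^s\Big)^{\frac1s}\leq C_0(R/\rho)^{1-\alpha}g^*(y,R)\quad\text{for all }y\text{ and }\rho\leq R.
\]
Then $W:=(\mathcal Mg^s)^{1/s}$ belongs to $\mathcal W_\theta$ with $\theta=\theta(d,s,\alpha,C_0)$. Moreover, $g\leq W$ a.e.\ and $W_{B(y,r)}\leq Cg^*(y,r)$.
\end{lemma}

\begin{proof}
On $B(y,r)$ we have $W^s\leq\mathcal M(g^s\mathbf 1_{B(y,2r)})+Cg^*(y,r)^s$. Let $q=1+\frac s2<s$. The weak $(1,1)$ inequality gives $(\fint_{B(y,r)}W^q)^{1/q}\leq Cg^*(y,r)$. With $R=r+|y-z|$, the hypothesis gives $g^*(y,r)\leq C(R/r)^{1-\alpha}g^*(y,R)$, and clearly $g^*(y,R)\leq CW(z)$.
\end{proof}

\begin{lemma}\label{sol}
Let $a$, $S$ be as in Theorem \ref{thm1}, and let $-\nabla\cdot(a+S)\cdot\nabla u=f$ in $B(x,4r)$, $u\not\equiv0$. There is $W\in\mathcal W_\theta$, $\theta=\theta(d,K)$, such that
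\[
|\nabla u|\leq W\text{ on }B(x,r),\qquad W_{B(x,r)}\leq C\big(r^{-1}\|u\|_\infty+r\|f\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Normalize $x=0$, $r=1$, $\|u\|_\infty+\|f\|_\infty=1$. Write $f=\dv X$ with $X=e_1\int_0^{x_1}f$. Then $u(x)+x_{d+1}$ solves the homogeneous equation in $d+1$ variables with matrix
$\left(\begin{smallmatrix}a+S&X\\-X^T&1\end{smallmatrix}\right)$.
By (A2) there are $s>2$ and $\alpha\in\,]0,1[$ such that, for $B(y,R)\subset B(0,4)$ and $\rho\leq R/2$,
\[
\Big(\fint_{B(y,\rho)}|\nabla u|^s\Big)^{\frac1s}\leq C\min\Big\{\frac1\rho,\ \Big(\frac R\rho\Big)^{1-\alpha}\Big(1+\fint_{B(y,R)}|\nabla u|^2\Big)^{\frac12}\Big\}.
\]
Put $h(y)=(2-|y|)_+$ and $g=1+h|\nabla u|$. If $\rho\geq h(y)/4$, the first bound gives $\fint_{B(y,\rho)}g^s\leq C$. If $\rho<h(y)/4$ and $R\geq2\rho$, use the second bound on the ball of radius $\min\{R,h(y)/2\}$, where $h$ is comparable to $h(y)$. Since $g^*\geq1$, the hypothesis of Lemma \ref{major} holds in both cases. Finally, $g^*(0,1)\leq C$.
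\end{proof}

\begin{lemma}\label{proj}
Let $W\in\mathcal W_\theta$, $B=B(0,r)$, and let $f$ be a vector field with $|f|\leq W\mathbf 1_B$. There is $W'\in\mathcal W_{\theta'}$, $\theta'=\theta'(d,\theta)$, with $|\mathsf Pf|\leq W'$ and $W'_B\leq CW_B$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{major} to $g=|\mathsf Pf|+W$ with $s=2+\theta$, $\alpha=\theta$. We may assume $\rho\leq R/4$. Split $f=f_1+f_2+f_3$, the terms being supported in $B(y,2\rho)$, in $B(y,R)\setminus B(y,2\rho)$, and outside $B(y,R)$.

The $L^s$ bound for $\mathsf P$ controls the $L^s$ mean of $\mathsf Pf_1$ over $B(y,\rho)$ by $CW_{B(y,\rho)}$. On the same ball $|\mathsf Pf_2|\leq C\sum_{1\leq2^k\leq2R/\rho}W_{B(y,2^k\rho)}$. By \eqref{w1}, both quantities are at most $C(R/\rho)^{1-\theta}W_{B(y,R)}$. The field $\mathsf Pf_3$ is harmonic in $B(y,R)$, so on $B(y,\rho)$ it is bounded by
\[
C\fint_{B(y,R)}\big(|\mathsf Pf|+|\mathsf P(f_1+f_2)|\big)\leq Cg^*(y,R).
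\]
Finally, $g^*(0,r)\leq CW_B$ by the $L^s$ bound and \eqref{w1}.
\end{proof}

\subsection{Proof of Proposition \ref{examples}}
Assertion (\textit{i}) follows from the Cauchy--Schwarz inequality and \eqref{w1}. By \eqref{w3},
\[
[\nabla\Delta^{-1}V]_\theta(x,r)\leq C\int(r+|x-y|)^{1-d}|V(y)|dy,
\]
and integration in $r$ gives (\textit{ii}). If $s>d$, every nonzero $g\geq0$ in $L^s(B(x,r))$ satisfies the hypothesis of Lemma \ref{major} with $\alpha=1-d/s$. This gives (\textit{iii}) by duality.

For (\textit{iv}), let $\rho$ be small and $R=\rho^{\frac{d-2}{d-1}}$. Put $F_\rho=\rho^{-1}\sum_z\mathbf 1_{B(z,\rho)}$, the sum being over $z\in R\mathbb Z^d\cap B(0,1)$. By \eqref{w1},
\[
\rho^{-1}\int_{B(z,\rho)}W\leq C\rho^{d-2}r\,W_{B(z,r)}\quad\text{for }r\geq\rho.
\]
For $r=R$ the right-hand side is $C\int_{B(z,R)}W$. Hence $[F_\rho]_\theta(x,r)$ is at most a constant times
\[
\rho^{-1}\ \ (r\leq\rho),\qquad \rho^{d-2}r^{1-d}\ \ (\rho\leq r\leq R),\qquad 1\ \ (R\leq r\leq1),\qquad r^{1-d}\ \ (r\geq1).
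\]
So $\|F_\rho\|_\theta\leq C(d,\theta)$, while $\int F_\rho^p\geq c\rho^{\frac d{d-1}-p}$. Take $F=\sum_{k\geq k_0}2^{-k}F_{\rho_k}$ with $\rho_k=2^{-k^2}$. \qed

\subsection{Whitney cubes} A family of dyadic cubes $Q$ is \emph{separated} if the cubes $3Q$ are pairwise disjoint. The Whitney cubes of an open set $\Omega\neq\R^d$ are the maximal dyadic cubes with $9Q\subset\Omega$. They tile $\Omega$, they satisfy $19Q\not\subset\Omega$, and they split into $N_d$ separated families. There is a smooth partition of unity $\phi_Q$ on $\Omega$ with $\phi_Q$ supported in $2Q$ and $|\nabla\phi_Q|\leq C/\ell(Q)$.

\section{Proof of Theorem \ref{thm1}}\label{sect1}

In this section constants depend only on $d$ and $K$, and $\theta$ is taken from Lemma \ref{sol}. Let $p_0$ be the heat kernel of $\Lambda_0=-\nabla\cdot(a+S)\cdot\nabla$. Put
\[
k(t,x)=t^{-\frac d2}e^{-c|x|^2/t},\qquad E(t,x)=t^{-\frac d2}e^{-|x|/\sqrt t},
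\]
where $c>0$ may decrease from line to line.

\subsection{The gradient of $p_0$} By (A1), $p_0\leq Ck$ and $e^{-t\Lambda_0}$ is a bounded holomorphic semigroup in $L^2$. Factoring through $L^2$, we get $|\partial_t^2p_0|\leq Ct^{-2-d/2}$. The interpolation inequality for $\partial_tp_0$ on $[t,2t]$ then gives $t|\partial_tp_0|\leq Ck$. Apply Lemma \ref{sol} to $p_0(s,\cdot,y)$ on $B(w,4\sqrt s)$ and use \eqref{w1}. For $r\leq\sqrt s$ we obtain
\begin{equation}\label{grad}
\fint_{B(w,r)}|b||\nabla p_0(s,\cdot,y)|\leq C[b]_\theta(w,r)\Big(\frac{\sqrt s}r\Big)^{1-\theta}\frac{k(s,w-y)}{\sqrt s}.
\end{equation}

\begin{claim}\label{conv}
$\displaystyle\int_0^t\!\int E(t-s,x-z)|b(z)||\nabla_zp_0(s,z,y)|\,dz\,ds\leq C\|b\|_\theta E(t,x-y)$.
\end{claim}

\begin{proof}
Let $r=\min\{\sqrt s,\sqrt{t-s}\}$. The function $E(t-s,\cdot)$ varies by a bounded factor on balls of radius $r$. So we may replace $|b||\nabla p_0|$ by its mean over $B(w,r)$, integrate in $w$, and use \eqref{grad}.

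For $s\leq t/2$ we have $r=\sqrt s$ and $E(t-s,x-w)\leq CE(t,x-y)e^{|w-y|/r}$. With $w=y+rz$, this part of the integral is at most
\[
CE(t,x-y)\int e^{|z|-c|z|^2}\int_0^{\sqrt t}[b]_\theta(y+rz,r)\,dr\,dz.
\]
By \eqref{w2}, $[b]_\theta(y+rz,r)\leq C(1+|z|)^d[b]_\theta(y,(1+|z|)r)$. So the inner integral is at most $C(1+|z|)^{d-1}\|b\|_\theta$.

For $s\geq t/2$ we have $r=\sqrt{t-s}$, and the right-hand side of \eqref{grad} is at most
\[
C\|b\|_\theta(t-s)^{\frac\theta2-1}t^{-\frac\theta2}E(t,x-y)e^{|x-w|/\sqrt t}.
\]
Since $\int E(t-s,x-w)e^{|x-w|/\sqrt t}dw\leq C$, integration in $s$ finishes the proof.
\end{proof}

\subsection{The Duhamel series} Define
\[
p_{n+1}(t,x,y)=-\int_0^t\!\int p_n(t-s,x,z)\,b(z)\cdot\nabla_zp_0(s,z,y)\,dz\,ds.
\]
By Claim \ref{conv}, $|p_n|\leq C(C\varepsilon_0)^nE$. So for small $\varepsilon_0$ the sum $p=\sum_np_n$ satisfies
\begin{equation}\label{diff}
|p-p_0|\leq C\varepsilon_0E.
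\end{equation}
If $b$ is bounded, this series is the Dyson--Phillips expansion of the perturbed semigroup in $L^2$. Thus $p$ is its kernel, and $p\geq0$. For general $b$, the sums corresponding to $b\mathbf 1_{\{|b|\leq T\}}$ converge to $p$ by dominated convergence. It therefore suffices to prove \eqref{GB} for bounded $b$.

\subsection{Upper and lower bounds} We use Davies' exponential weights \cite{D}. If $|\xi|\sqrt t\leq\frac12$, then by \eqref{diff} the kernel $e^{\xi\cdot(x-y)}p(t,x,y)$ is at most $Ct^{-d/2}$, and its integral in $y$ is at most $C$. For arbitrary $\xi\neq0$, cut $[0,t]$ into $n=\lceil4|\xi|^2t\rceil$ equal parts. The semigroup property gives
\[
e^{\xi\cdot(x-y)}p(t,x,y)\leq C^n(n/t)^{\frac d2}\leq Ct^{-\frac d2}e^{C|\xi|^2t}.
\]
Optimizing in $\xi$ yields the upper bound.

If $\varepsilon_0$ is small, \eqref{diff} and (A1) give $p\geq ct^{-d/2}$ for $|x-y|\leq\sqrt t$. The lower bound follows by the usual chaining \cite[Theorem 3.3.4]{D}. \qed

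\begin{remark*}
Suppose only that $\sup_x\int_0^R[b]_\theta(x,r)dr\leq\varepsilon_0$. Then \eqref{w2} and a covering by balls of radius $R/2$ give $[b]_\theta(x,r)\leq C\varepsilon_0/\min\{r,R\}$. The same proof then yields \eqref{GB} for $t\leq R^2$.
\end{remark*}

\section{Proof of Theorem \ref{thm2}}\label{sect2}

Assertion (\textit{i}) is immediate from Lemma \ref{sol}. The rest of the section proves (\textit{ii}).

\subsection{Pairs} A \emph{pair} $(u,j)$ consists of a Lipschitz function $u$ and a bounded vector field $j$ with $\dv j=0$. We say that it
\begin{itemize}
\item is \emph{$L$-regular} if $|\nabla u|,|j|\leq L$ and $j\cdot\nabla u\geq1/L$ a.e.;
\item is \emph{standard outside} a set if $(u,j)=(x_1,e_1)$ off that set;
\item has \emph{type} $(\alpha,\beta)$ on a cube if $\nabla u=\alpha e_1$ and $j=\beta e_1$ there.
\end{itemize}

Suppose that $|\nabla u|,|j|\leq L\omega$ and $j\cdot\nabla u\geq\omega^2/L$ for some function $\omega>0$. Then
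\begin{equation}\label{matrix}
a=\frac{j\otimes j}{j\cdot\nabla u}+I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}
\end{equation}
satisfies $a\nabla u=j$. It is positive definite and homogeneous of degree zero in $(\nabla u,j)$. Hence $a\in(H_{1/C,C})$ with $C=C(d,L)$, whatever $\omega$ is.

We use two operations on pairs.

The \emph{pull-back} by an orientation-preserving diffeomorphism $\Phi$ is
\[
\big(u\circ\Phi,\ \det D\Phi\,(D\Phi)^{-1}j\circ\Phi\big).
\]
This is again a pair, and the product $j\cdot\nabla u$ gets multiplied by $\det D\Phi$. Where $D\Phi={\rm diag}(\lambda,\mu,\dots,\mu)$, type $(\alpha,\beta)$ becomes type $(\lambda\alpha,\mu^{d-1}\beta)$.

If $(u,j)$ has type $(\alpha,\beta)$ on a cube and $(u',j')$ is standard outside that cube, then \emph{inserting} $(u',j')$ gives the pair $\big(u+\alpha(u'-x_1),\ j+\beta(j'-e_1)\big)$.

\subsection{Concentration of power} Fix an integer $n\geq3$. In this subsection and the next two, $c,c_i,C$ depend only on $d$ and $n$.

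\begin{proposition}\label{power}
Let $0<\delta\leq1$ and $\varepsilon>0$. There are $L$ and numbers $\alpha_m,\beta_m\geq c$, $0\leq m\leq n$, with
\[
\alpha_m\beta_m\geq c\,\delta^{-1+\frac1n},
\]
such that the following holds. Every finite separated family of dyadic subcubes of a dyadic cube $P$, of total volume at most $\delta|P|$, splits into families $\mathcal F_0,\dots,\mathcal F_n$ and a remainder of total volume at most $\varepsilon|P|$. For each $m$ there is an $L$-regular pair, standard outside $5P$, which has type $(\alpha_m,\beta_m)$ on $2Q$ for all $Q\in\mathcal F_m$.
\end{proposition}

\begin{proof}
Let $P=[0,1]^d$, and let the cubes $Q_i$ have centers $z_i$ and sides $\ell_i$. Write $x=(x_1,\bar x)$. A \emph{$\kappa$-path} is a curve $\gamma(s)=(s,\bar\gamma(s))$, $s\in\R$, with ${\rm Lip}\,\bar\gamma\leq\kappa$. A \emph{$\kappa$-chain} is a set of indices whose centers lie on one $\kappa$-path, and its \emph{length} is $\sum\ell_i$. By separation,
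\begin{equation}\label{sep}
|z_i-z_l|_\infty\geq\tfrac32(\ell_i+\ell_l),\qquad i\neq l.
\end{equation}
So the cubes of a $1$-chain have disjoint projections on the $x_1$-axis, and its length is at most $1$.

\smallskip

\emph{Step 1. Sorting the cubes.} Put $\kappa_m=100^{-m}$ and $t_m=\delta^{m/n}$. Let $I_0$ be the set of all indices. Suppose that $m<n$ and that all $\kappa_m$-chains in $I_m$ have length at most $t_m$. Consider the measures $\nu$ on the finite set of $\kappa_{m+1}$-chains in $I_m$ of length greater than $t_{m+1}$ such that
\[
\nu\{\text{chains containing }i\}\leq\ell_i^{d-1},\qquad i\in I_m.
\]
Choose one, $\nu_m$, of maximal total mass $|\nu_m|$. Multiplying by $\ell_i$ and summing, we get
\begin{equation}\label{mass}
|\nu_m|\leq\delta/t_{m+1}\leq1.
\end{equation}
Let $J_m$ be the set of $i\in I_m$ for which equality holds, and put $I_{m+1}=I_m\setminus J_m$. By maximality, all $\kappa_{m+1}$-chains in $I_{m+1}$ have length at most $t_{m+1}$. Finally put $J_n=I_n$.

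We now fix $m$ and construct a pair for $J_m$. Let $\eta=\kappa_m/4$. Fix a smooth cut-off $0\leq\chi\leq1$, equal to $1$ on $3P$ and supported inside $5P$.

\smallskip

\emph{Step 2. The voltage.} Let $U=\bigcup_{i\in J_m}B(z_i,\eta\ell_i)$. If an $\eta$-path meets two of these balls, then $z=z_i-z_l$ satisfies
\[
|\bar z|\leq\eta|z_1|+2\eta(\ell_i+\ell_l)\leq\eta|z_1|+\tfrac43\eta(|z_1|+|\bar z|)
\]
by \eqref{sep}, where $z_1$ is the first coordinate of $z$. Hence $|\bar z|\leq\kappa_m|z_1|$. So the balls met by an $\eta$-path form a $\kappa_m$-chain, and the path spends time at most $t_m$ in $U$.

Following \cite{ACP}, define
\[
w(x)=\sup\Big(\big|\{s\leq x_1+h:\gamma(s)\in U\}\big|-h\Big),
\]
the supremum being over $h\geq0$ and $\eta$-paths $\gamma$ through $x+he_1$. Then $0\leq w\leq t_m$. Prolonging paths shows that $w$ is nondecreasing in every direction $(1,\xi)$, $|\xi|\leq\eta$. Changing $h$ shows that $w(x+se_1)\leq w(x)+s$ for $s>0$. Equality holds if the segment from $x$ to $x+se_1$ lies in $U$: decrease $h$ by $s$ or, if $h<s$, prolong the path along the segment. Thus $w$ is Lipschitz, and a.e.
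\[
\eta|\nabla_{\bar x}w|\leq\partial_1w\leq1,\qquad\partial_1w=1\text{ in }U.
\]

Put $u_0=x_1+c_1\chi w/t_m$ and $\alpha=c_1/(2t_m)$. If $c_1$ is small, then for all $\tau=(1,\xi)$ with $|\xi|\leq\eta/2$,
\[
\tau\cdot\nabla u_0\geq\tfrac12+\alpha\mathbf 1_U,\qquad|\nabla u_0|\leq C\alpha.
\]
In each ball of $U$ replace $u_0$ by
\[
hu_0+(1-h)\big(u_0(z_i)+\alpha e_1\cdot(x-z_i)\big),\qquad h=\Big(1+c_2\log\frac{|x-z_i|}{\eta\ell_i}\Big)_+.
\]
The term containing $\nabla h$ contributes at most $Cc_2\alpha$ to the gradient. For small $c_2$ the resulting function $u$ therefore satisfies
\begin{equation}\label{volt}
\tau\cdot\nabla u\geq c\ \ (|\xi|\leq\eta/2),\qquad|\nabla u|\leq C\alpha.
\end{equation}
Moreover, $\nabla u=\alpha e_1$ on $z_i+[-4h_i,4h_i]^d\subset Q_i$ for $i\in J_m$, where $h_i=c_3\ell_i$.

If $m=n$, take $j=e_1$, $\beta=1$ and go to Step 5.

\smallskip

\emph{Step 3. A bounded current.} Represent each chain of positive $\nu_m$-mass by a polygonal $\kappa_{m+1}$-path through its centers, so that $\nu_m$ becomes a measure on paths. We must spread these paths out. Let $\mu$ be the image of $\nu_m\times ds$ under $(\gamma,s)\mapsto\gamma(s)$. For large $T$ put
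\[
Z=\{z\in P:\mu(B(z,r))\leq Tr^d\text{ for all }r>0\},\qquad\rho(z)={\rm dist}(z,Z).
\]
The set $Z$ is closed and misses the paths. By \eqref{mass} only $r\leq1$ matters, and the weak $(1,1)$ inequality gives $|P\setminus Z|\leq C/T$.

For $\xi\in\R^{d-1}$, $|\xi|\leq\eta/10$, the curve $\gamma^\xi=\gamma+\rho(\gamma)(0,\xi)$ is an $\frac\eta4$-path, because $\kappa_{m+1}=\eta/25$. Define $X$ by
\[
\int X\cdot\varphi=\int\nu_m(d\gamma)\fint_{|\xi|\leq\eta/10}d\xi\int_\R\varphi(\gamma^\xi(s))\cdot\dot\gamma^\xi(s)\,ds.
\]
Then $\dv X=0$ and $|\bar X|\leq\frac\eta4X_1$.

A path $\gamma$ contributes to $X_1(x)$ only if $|x-\gamma(x_1)|\leq\rho(\gamma(x_1))/40$. In that case its contribution is at most $C\rho(x)^{1-d}\nu_m\{\gamma\}$, and it spends time at least $\rho(x)$ in $B(x,\rho(x))$. This ball lies in a ball of radius $2\rho(x)$ centered in $Z$. So the contributing paths have total mass at most $2^dT\rho(x)^{d-1}$, and
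\[
X_1\leq C\min\{T,\,|\nu_m|\rho^{1-d}\}.
\]

Since $\rho\geq1$ off $3P$, the function $\dv(\chi X)=\nabla\chi\cdot X$ is bounded by $C|\nu_m|$. By (A4) it equals $\dv Y$ with $Y$ supported in $5P$ and $|Y|\leq C|\nu_m|$. Put
\[
j^0=e_1+\beta(\chi X-Y),\qquad\beta=c_4t_{m+1}/\delta.
\]
By \eqref{mass}, $\beta|Y|\leq\eta/8$ if $c_4$ is small. Thus $j^0_1\geq\frac12$ and $|\bar j^0|\leq\frac\eta2j^0_1$. By \eqref{volt}, $j^0\cdot\nabla u\geq c$.

\smallskip

\emph{Step 4. Making the current constant.} Put $i\in J_m$ in the remainder if $\rho(z_i)>h_i$. For such $i$ we have $B(z_i,h_i)\subset P\setminus Z$. So the remainder has volume at most $C/T$, and we fix $T$ accordingly.

Take any other $i\in J_m$. Move the origin to $z_i$ and write $h=h_i$. The chains containing $i$ have mass $\ell_i^{d-1}$, and their perturbed paths satisfy $|\bar\gamma^\xi(s)|\leq h$ for $|s|\leq4h$. Let $\zeta=\zeta_1(x_1)\zeta_2(\bar x)$ be a standard cut-off, equal to $1$ on $[-h,h]^d$ and supported inside $[-4h,4h]^d$. Then
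\[
\Pi(s):=\int\zeta_2\,j^0_1(s,\bar x)\,d\bar x\geq\beta\ell_i^{d-1}\geq\beta\int\zeta_2,\qquad|s|\leq4h.
\]
Also $\Pi'=\int\nabla\zeta_2\cdot\bar j^0\,d\bar x$, since $\dv j^0=0$.

Let $D=\,]{-4h},4h[^{d-1}\setminus[-h,h]^{d-1}$. This set is connected because $d\geq3$. Let $\zeta_3\geq0$ be a standard bump in $D$ with integral $1$, and put
\[
q=\zeta_1(x_1)\Big(\beta\zeta_2(\bar x)+\Big(\Pi(x_1)-\beta\int\zeta_2\Big)\zeta_3(\bar x)\Big)\geq\beta\zeta.
\]
The function $\nabla\zeta\cdot j^0-\partial_1q$ is bounded by $C\|j^0\|_\infty/h$, vanishes on $[-h,h]^d$, and has zero integral on each slice $x_1=s$. By (A4) it equals ${\rm div}_{\bar x}\bar Y$ with $|\bar Y|\leq C\|j^0\|_\infty$. Here we apply (A4) in $D$ when $|s|\leq h$, and in $]{-4h},4h[^{d-1}$ otherwise. Replace $j^0$ by
\[
j=(1-\zeta)j^0+qe_1+(0,\bar Y).
\]
This field is divergence-free and equals $\beta e_1$ on $[-h,h]^d$. It differs from $j^0$ only in $[-4h,4h]^d$, and there $j\cdot\nabla u=\alpha j_1\geq\alpha\min\{\frac12,\beta\}$. We do this for every $i\in J_m$ outside the remainder.

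\smallskip

\emph{Step 5.} Let $\mathcal F_m$ consist of the cubes $Q_i$, $i\in J_m$, outside the remainder. Pull $(u,j)$ back by a diffeomorphism which is the identity off these cubes $3Q_i$ and maps each $2Q_i$ onto $z_i+[-h_i,h_i]^d$ by a homothety. Up to scaling, the same map is used in every $3Q_i$. The new pair has type $(\alpha_m,\beta_m)=(c_3\alpha,c_3^{d-1}\beta)$ on $2Q_i$. Finally, $\alpha\beta\geq c\,t_{m+1}/(t_m\delta)=c\,\delta^{-1+1/n}$ for $m<n$, and $\alpha\beta\geq c/\delta$ for $m=n$.
\end{proof}

\subsection{Balancing voltage and current} Let $A$ be a large power of $2$. A finite separated family of dyadic subcubes $Q'$ of a dyadic cube $Q$ is \emph{sparse in $Q$} if
\[
\ell(Q')\leq A^{-1}\ell(Q),\qquad\sum|Q'|\leq A^{-2}|Q|.
\]
Let $G=c_0A^{1-1/n}$, with $c_0\leq\frac12$. A sparse family is \emph{served} if some $L$-regular pair, standard outside $2Q$, has type $(G,G)$ on every $2Q'$.

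\begin{proposition}\label{step}
One can choose $c_0=c_0(d,n)$ and $L=L(d,n,A)$ so that every sparse family in $Q$ splits into at most $C\log A$ served families and a remainder of total volume at most $A^{-4d}|Q|$.
\end{proposition}

\begin{proof}
Let $\ell(Q)=1$, and cut $Q$ into dyadic cubes $P$ of side $1/A$. For each $P$ let $\delta_P$ be the least power of $2$ such that $\delta_P\geq A^{-2}$ and $\sum_{Q'\subset P}|Q'|\leq\delta_P|P|$. At most $2A^{d-2}/\delta$ cubes $P$ have $\delta_P=\delta$. Color the cubes $P$ with $6^d$ colors so that the cubes $5P$ of one color are disjoint.

Apply Proposition \ref{power} in each $P$ with $\delta=\delta_P$ and $\varepsilon=A^{-4d}$. Group the cubes $Q'$ outside the remainders by the color of $P$, by $\delta=\delta_P$ and by the index $m$. There are at most $C\log A$ groups.

Fix a group. Put $\lambda=G/\alpha_m$ and $\mu^{d-1}=G/\beta_m$. The map ${\rm diag}(\lambda,\mu,\dots,\mu)$ sends $5P$ to a box. If $c_0$ is small, the sides of this box are at most $\frac12$. Since $\delta^{-1/n}\leq A^{2/n}$, its volume is
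\[
5^dA^{-d}G^2/(\alpha_m\beta_m)\leq Cc_0^2A^{2-d}\delta.
\]
So the boxes for all $P$ in the group are congruent and have total volume at most $Cc_0^2\leq4^{-d}$. Therefore they have disjoint translates in $Q$.

By (A3), these affine maps of the cubes $5P$ extend to a diffeomorphism which is the identity outside $2Q$. It pulls $(x_1,e_1)$ back to a pair of type $(G/\alpha_m,G/\beta_m)$ on each $5P$. Inserting the pairs from Proposition \ref{power} gives type $(G,G)$ on each $2Q'$ of the group. For fixed $A$ only finitely many diffeomorphisms and values of $\delta$ occur, so $L$ can be chosen uniformly.
\end{proof}

\subsection{Trees} A \emph{tree} over a dyadic cube $Q$ is a finite object defined recursively. It is either $Q$ alone, or $Q$ together with a nonempty served family in $Q$ and a tree over each member of that family. The root has level $0$.

Given numbers $\mathsf v(Q)\in[0,\infty[$ indexed by the dyadic cubes, put
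\[
\psi(Q)=\sup_{\text{trees over }Q}\ \sum_{\text{leaves }Q'}G^{\,{\rm level}(Q')}\mathsf v(Q').
\]
Then $\psi\geq\mathsf v$, and $G\sum_{Q'\in\mathcal F}\psi(Q')\leq\psi(Q)$ for every served family $\mathcal F$ in $Q$. The next proposition removes the remainder from Proposition \ref{step}.

\begin{proposition}\label{key}
If $A\geq A_0(d,n)$, then for every sparse family $\mathcal F$ in $Q$
\[
\sum_{Q'\in\mathcal F}\psi(Q')\leq A^{-1+\frac2n}\psi(Q).
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $\mathsf v$ vanishes on all cubes below some size. Then the supremum $\Sigma$ of the left-hand side over all sparse $\mathcal F$ is finite. Arguing by induction on the size, we may assume the assertion for all cubes smaller than $Q$.

Split $\mathcal F$ by Proposition \ref{step}. The served families contribute at most $CG^{-1}\psi(Q)\log A$. Let $U$ be the union of the remainder and $\Omega=\{\mathcal M\mathbf 1_U>A^{-2d}\}$. For large $A$ we have $|\Omega|\leq CA^{-2d}|Q|\leq A^{-d}|Q|$. Also, each Whitney cube $R$ of $\Omega$ satisfies $|U\cap R|\leq CA^{-2d}|R|\leq A^{-d}|R|$.

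Hence every cube of the remainder lies in some $R$, and those lying in a given $R$ form a sparse family in $R$. The cubes $R$ that occur form $N_d$ sparse families in $Q$. By the induction hypothesis, the remainder contributes at most $A^{-1+2/n}N_d\Sigma$. Thus
\[
\Sigma\leq CA^{-1+\frac1n}\psi(Q)\log A+N_dA^{-1+\frac2n}\Sigma,
\]
which gives the result for large $A$.
\end{proof}

\subsection{From weights to trees}\label{wt} Given $\theta$, fix $n\geq16/\theta$ and then $A=A(d,\theta)$ as large as is required below. From now on constants may depend on $\theta$. Let $\psi^*(Q)$ be the sum of $\psi$ over the $3^d$ dyadic cubes of side $\ell(Q)$ which make up $3Q$. We use two choices of $\mathsf v$:
\begin{align}
\mathsf v(Q)&=\int_QF, &&0\leq F\in L^1_\loc;\label{va}\\
\mathsf v(Q)&=\max\Big\{\int b\cdot\nabla v:\ {\rm supp}\,v\subset2Q,\ |\nabla v|\leq1\Big\}, &&b\in L^\infty.\label{vb}
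\end{align}

\begin{proposition}\label{wtree}
Let $W\in\mathcal W_\theta$, and let $Q_0$ be a dyadic cube.

{\rm(\textit{i})} In case \eqref{va}, $\int_{Q_0}FW\leq CW_{Q_0}\psi^*(Q_0)$.

{\rm(\textit{ii})} In case \eqref{vb}, $\int b\cdot\nabla v\leq CW_{Q_0}\psi^*(Q_0)$ for every $v\in W^{1,2}$ supported in $2Q_0$ with $|\nabla v|\leq W$.
\end{proposition}

\begin{proof}
Normalize $W_{Q_0}=1$. Put $\lambda=A^{1-\theta/4}$ and $\Omega_k=\{W>\lambda^k\}$ for $k\geq1$. Let $\mathcal G_0$ consist of the $3^d$ cubes which make up $3Q_0$, and let $\mathcal G_k$ consist of the Whitney cubes of $\Omega_k$ contained in $3Q_0$.

A Whitney cube $Q$ of $\Omega_k$ whose double meets $3Q_0$ is smaller than $Q_0$, since otherwise $Q_0\subset9Q\subset\Omega_k$. It follows that each cube of $\mathcal G_{k+1}$ lies in a cube of $\mathcal G_k$. It also follows that $\mathcal G_k$ contains every Whitney cube of $\Omega_k$ whose double meets $2Q_0$.

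If $Q\in\mathcal G_k$, then $\inf_{19Q}W\leq\lambda^k$. By \eqref{w1}, for cubes $Q'\subset Q\cap\Omega_{k+1}$,
\[
|Q\cap\Omega_{k+1}|\leq C\lambda^{-2-\theta}|Q|,\qquad\lambda\leq C\big(\ell(Q)/\ell(Q')\big)^{1-\theta},
\]
with $C$ independent of $A$. Now $(2+\theta)(1-\frac\theta4)>2$ and $1-\frac\theta4>1-\theta$. So, for large $A$, any finitely many cubes of $\mathcal G_{k+1}$ inside $Q$ form $N_d$ sparse families in $Q$. By Proposition \ref{key},
\[
\sum_{\mathcal G_{k+1}}\psi\leq N_dA^{-1+\frac\theta8}\sum_{\mathcal G_k}\psi\leq\frac1{2\lambda}\sum_{\mathcal G_k}\psi.
\]
Consequently,
\begin{equation}\label{sum}
\sum_{k\geq0}\lambda^k\sum_{Q\in\mathcal G_k}\mathsf v(Q)\leq2\psi^*(Q_0).
\end{equation}
Since $W\leq\lambda+\sum_{k\geq1}\lambda^{k+1}\mathbf 1_{\Omega_k}$, this proves (\textit{i}).

For (\textit{ii}) we use Lipschitz truncation, as in \cite{AF}. By \eqref{w1} and Morrey's growth lemma, $|v(x)-v(y)|\leq CW(x)|x-y|$ for all $x,y$. So the restriction of $v$ to the complement of $\Omega_k\cap2Q_0$ has an extension $v_k$ with Lipschitz constant $C\lambda^k$. We have $|\nabla v_k-\nabla v|\leq CW\mathbf 1_{\Omega_k\cap2Q_0}$, which tends to $0$ in $L^1$. Therefore, in $W^{1,1}$,
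\[
v=v_1+\sum_{k\geq1}\sum_{Q\in\mathcal G_k}\phi_Q\,(v_{k+1}-v_k),
\]
where $\phi_Q$ is the Whitney partition of unity of $\Omega_k$. The difference $v_{k+1}-v_k$ vanishes off $\Omega_k$. So the term indexed by $(k,Q)$ has Lipschitz constant $C\lambda^{k+1}$, and it is supported in $2Q$. Now apply \eqref{sum}.
\end{proof}

\subsection{The pair of a tree} Take a tree over $Q$. Start from the pair which serves the children of the root, and insert successively the pairs which serve the later generations. Call the result $(u,j)$; for the trivial tree it is $(x_1,e_1)$.

The doubles of the cubes of one level are disjoint, and $2Q''\subset\frac32Q'$ when $Q''$ is a child of $Q'$. Put $\omega(x)=G^k$, where $k$ is the number of non-root cubes $Q'$ of the tree with $x\in2Q'$. By construction $(u,j)$ is standard outside $2Q$, it has type $(\omega,\omega)$ on the double of each leaf, and
\begin{equation}\label{reg}
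|\nabla u|,|j|\leq L\omega,\qquad j\cdot\nabla u\geq\omega^2/L.
\end{equation}
The constant $L$ does not depend on the depth of the tree.

\begin{claim}\label{omega}
We have $|u-x_1|\leq C\ell(Q)$, and $\fint_B\omega^2\leq C\inf_B\omega^2$ for every ball $B$.
\end{claim}

\begin{proof}
The insertions at level $k$ change $u$ by at most $CG^kA^{-k}\ell(Q)$, and $G\leq A/2$. This gives the first bound. Sparseness gives, for a cube $Q'$ of level $l$,
\[
\int_{2Q'}\omega^2\leq2^d\sum_{k\geq l}G^{2k}A^{-2(k-l)}|Q'|\leq CG^{2l}|Q'|.
\]
Let $\inf_B\omega=G^k$. A point of $B$ with $\omega>G^{k+1}$ lies in $\frac32Q'$ for some $Q'$ of level $k+1$. Since $B\not\subset2Q'$, such a cube lies in a fixed multiple of $B$. Summing the last display over these cubes, we get $\int_B\omega^2\leq CG^{2k+2}|B|$.
\end{proof}

We can now prove Theorem \ref{thm2}(\textit{ii}). Extend $F$ by zero and use \eqref{va}. By Proposition \ref{wtree}(\textit{i}), $[F]_\theta(0,1)\leq C\max\psi(Q)$, the maximum being over the unit dyadic cubes in $[-2,2]^d$. For a tree over such a cube, $u$ solves $\nabla\cdot a\cdot\nabla u=0$ with $a$ given by \eqref{matrix}. By \eqref{reg}, a constant multiple of $a$ lies in $(H_{1,K})$ with $K=K(d,\theta)$. Moreover, $|u|\leq C$ in $B(0,4)$ and
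\[
\int F|\nabla u|\geq\sum_{\text{leaves }Q'}G^{\,{\rm level}(Q')}\mathsf v(Q').
\]
Hence $\psi(Q)\leq CD_K(F)$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sect3}

If $F\in\WK$, divide the operator by $\sigma\geq\|F\|_\theta/\varepsilon_0$ and apply Theorem \ref{thm1}. It remains to prove the necessity.

\subsection{Balance of sources and sinks}

\begin{lemma}\label{flux}
Let $b$ be bounded, and let \eqref{GB} hold for $\Lambda$. Let $g$ be a compactly supported Lipschitz function with $\Lambda g=\mu_+-\mu_-$, where $\mu_\pm\in W^{-1,2}$ are compactly supported nonnegative measures. Then their total masses satisfy $C^{-1}|\mu_-|\leq|\mu_+|\leq C|\mu_-|$ with $C=C(d,N)$.
\end{lemma}

\begin{proof}
Let all supports lie in $B(0,R)$. Take $0\leq\varphi\in C_c^\infty(\{2R<|x|<3R\})$ with integral $1$, and put $\varphi_t=e^{-t\Lambda^*}\varphi$. The integral $\int g\varphi_t$ vanishes at $t=0$ and tends to $0$ as $t\to\infty$. Its derivative is $-\int\varphi_t\,d(\mu_+-\mu_-)$. So $\int_0^\infty\varphi_tdt$ has the same integral against $\mu_+$ and $\mu_-$. By \eqref{GB}, this function is comparable to $R^{2-d}$ on $B(0,R)$.
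\end{proof}

\subsection{Trees in the Newtonian potential}\label{newton} Fix $\theta$, and fix $n$, $A$ as in Section \ref{wt}. Let $\mathcal D$ be the family of Whitney cubes of $\R^d\setminus\{0\}$. Our aim, here and in the next section, is the bound
\begin{equation}\label{aim}
\sum_{Q\in\mathcal D}\ell(Q)^{1-d}\psi^*(Q)\leq C.
\end{equation}

The cubes at which $\psi$ is evaluated in \eqref{aim} form finitely many sequences
\[
Q^{(k)}=\{R^ky:y\in Q\},\qquad k\in\mathbb Z.
\]
Here $R=R(d)$ is a power of $2$, so large that each $3Q$ lies in an annulus $O=\{r<|y|<Rr\}$. It suffices to bound $\sum_{k_0\leq k<k_1}R^{k(1-d)}\psi(Q^{(k)})$ for one such sequence, uniformly in $k_0$, $k_1$.

Let $\Gamma$ be the fundamental solution of $-\Delta$. Then $(\Gamma,\nabla\Gamma)$ is a pair in $O$. Near any point it is the pull-back of $(x_1,e_1)$ by a chart $\Theta$. Namely, take $\Theta_1=\Gamma$, and let $\Theta_2,\dots,\Theta_d$ be local coordinates on the sphere in which the flux form of $\nabla\Gamma$ is $d\Theta_2\wedge\dots\wedge d\Theta_d$. Then $\det D\Theta=|\nabla\Gamma|^2>0$.

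By (A3) there is a diffeomorphism $\Phi$, equal to the identity off a compact subset of $O$, such that $D(\Theta\circ\Phi)={\rm diag}(c,c^{\frac1{d-1}},\dots,c^{\frac1{d-1}})$ on $2Q$ for a small $c>0$. It pulls $(\Gamma,\nabla\Gamma)$ back to a pair of type $(c,c)$ on $2Q$.

Transplant this pair to $O_k=\{R^ky:y\in O\}$ by the scaling which preserves $\Gamma$. Then insert the pair of an arbitrary tree over $Q^{(k)}$. Let $\omega_k$ be $R^{k(1-d)}$ times the function $\omega$ of that tree. We obtain a pair $(g_k,j_k)$ in $O_k$ which equals $(\Gamma,\nabla\Gamma)$ near $\partial O_k$, has type $(c\omega_k,c\omega_k)$ on the doubles of the leaves, and satisfies
\begin{equation}\label{regk}
|\nabla g_k|,|j_k|\leq C\omega_k,\qquad j_k\cdot\nabla g_k\geq\omega_k^2/C.
\end{equation}
Let $\mu_k$ be the uniform probability measure on the inner boundary sphere of $O_k$. For smooth $\varphi$,
\begin{equation}\label{bdry}
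\int_{O_k}j_k\cdot\nabla\varphi=\int\varphi\,d(\mu_k-\mu_{k+1}).
\end{equation}

\subsection{Necessity} Let $g$ be the compactly supported Lipschitz function with $\nabla g=\nabla g_k$ on $O_k$, $k_0\leq k<k_1$, and $\nabla g=0$ elsewhere. By \eqref{matrix} and \eqref{regk}, for any $M>0$ there is $a\in(H_{M/C,CM})$ with $a\nabla g=Mj_k$ on each of these annuli. Here $C=C(d,\theta)$, so we can fix $M$ for which universality applies to all such $a$.

Take $b=\min\{F,T\}\nabla g/|\nabla g|$ on the annuli and $b=0$ elsewhere. By \eqref{bdry},
\[
\Lambda g=M\mu_{k_0}+\min\{F,T\}|\nabla g|-M\mu_{k_1}.
\]
Lemma \ref{flux} gives, as $T\to\infty$, that $\int F|\nabla g|\leq C$. The constant does not depend on $k_0$, $k_1$ or the trees. Since $|\nabla g|=c\omega_k$ on the leaves, this proves \eqref{aim} for the choice \eqref{va}.

Let $B=B(0,r)$ and $W\in\mathcal W_\theta$. A cube $Q\in\mathcal D$ which meets $B$ has $\ell(Q)\leq r$, and $W_Q\leq CW_B\,r/\ell(Q)$ by \eqref{w1}. So Proposition \ref{wtree}(\textit{i}) yields
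\[
[F]_\theta(0,r)\leq Cr^{1-d}\sum_{Q\in\mathcal D,\ \ell(Q)\leq r}\frac{\psi^*(Q)}{\ell(Q)}.
\]
Integrating in $r$ and using \eqref{aim}, we get $\int_0^\infty[F]_\theta(0,r)dr\leq C$. The hypothesis holds with the same constants for all translates of $F$. Hence $\|F\|_\theta<\infty$, and $\theta$ was arbitrary. \qed

\section{Proof of Theorem \ref{thm4}}

\subsection{Sufficiency} Write $b=\dv S+\mathsf Pb$, where $S_{il}=\partial_l\Delta^{-1}b_i-\partial_i\Delta^{-1}b_l$ is defined modulo constants. Since $\int_{B(x,r)}|b|\leq C\|b\|_*r^{d-1}$, these first-order potentials satisfy $\|S\|_{\rm BMO}\leq C\|b\|_*$ \cite{Ad}. Convolution with the kernel of $e^{\varepsilon\Delta}$ increases neither the ${\rm BMO}$ norm nor $\|\cdot\|_\theta$. So if $\mathsf Pb\in\WK$, Theorem \ref{thm1} applies to $b_\varepsilon/\sigma$ for large $\sigma$, uniformly in $\varepsilon$.

\subsection{Absorbing the drift into the current} We turn to the necessity. It suffices to bound $\|\mathsf Pb_\varepsilon\|_\theta$ uniformly in $\varepsilon$, since $\mathsf Pb_\varepsilon\to\mathsf Pb$ a.e.\ and Fatou's lemma applies. Note that $\|b_\varepsilon\|_*\leq\|b\|_*$. From now on we write $b$ for the bounded field $b_\varepsilon$.

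Fix $\theta$, take $\theta'$ from Lemma \ref{proj}, and carry out the construction of Section \ref{newton} for $\theta'$, with the choice \eqref{vb}. For each leaf $Q'$ of the $k$-th tree let $v_{Q'}$ attain the maximum in \eqref{vb}. Put
\[
g_k^\pm=g_k\pm\frac c2\sum_{\text{leaves }Q'}\omega_k|_{Q'}\,v_{Q'},\qquad q_k^\pm=\int_{O_k}b\cdot\nabla g_k^\pm.
\]
The pairs $(g_k^\pm,j_k)$ still satisfy \eqref{regk}, and
\begin{equation}\label{gap}
q_k^+-q_k^-=cR^{k(1-d)}\sum_{\text{leaves }Q'}G^{\,{\rm level}(Q')}\mathsf v(Q').
\end{equation}

We can no longer choose the direction of $b$, so $b\cdot\nabla g_k^\pm$ changes sign. The next claim carries this source to the outer sphere by means of an additional current.

\begin{claim}\label{absorb}
We have $|q_k^\pm|\leq C\|b\|_*$, and there are vector fields $\tau_k^\pm$ on $O_k$ with $|\tau_k^\pm|\leq C\|b\|_*\omega_k$ such that, for all smooth $\varphi$,
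\[
\int_{O_k}\big(\tau_k^\pm\cdot\nabla\varphi+\varphi\,b\cdot\nabla g_k^\pm\big)=q_k^\pm\int\varphi\,d\mu_{k+1}.
\]
\end{claim}

\begin{proof}
By scaling, let $k=0$, and write $\omega=\omega_0\geq1$. By Claim \ref{omega} and the Cauchy--Schwarz inequality, the measure $\nu=|b|\omega\,dy$ satisfies
\begin{equation}\label{frost}
\nu(B)\leq C\|b\|_*\rho^{d-1}\inf_B\omega
\end{equation}
for every ball $B$ of radius $\rho$. In particular, $|q_0^\pm|\leq C\nu(O)\leq C\|b\|_*$.

We use the boxing argument of \cite{MZ}. Let $U\subset O$ be open with $|U|\leq\frac12|O|$. Each point of $U$ is the center of a ball $B$, of radius $\rho\leq{\rm diam}\,O$, with $|U\cap B|=\frac12|O\cap B|$. The relative isoperimetric inequality in the annulus gives $\mathcal H^{d-1}(O\cap\partial U\cap C_1B)\geq c\rho^{d-1}$. Vitali's lemma for the balls $C_1B$, together with \eqref{frost}, yields
\[
\nu(U)\leq C\|b\|_*\int_{O\cap\partial U}\omega\,d\mathcal H^{d-1}.
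\]
By the coarea formula, $\int_O|\varphi|\,d\nu\leq C\|b\|_*\int_O|\nabla\varphi|\omega$ if $\varphi$ has median zero in $O$. For such $\varphi$ the trace and Poincar\'e inequalities give $|\int\varphi\,d\mu_1|\leq C\int_O|\nabla\varphi|$.

The functional $\varphi\mapsto q_0^\pm\int\varphi\,d\mu_1-\int_O\varphi\,b\cdot\nabla g_0^\pm$ vanishes on constants. Hence it is bounded by $C\|b\|_*\int_O|\nabla\varphi|\omega$ for all $\varphi$, and the Hahn--Banach theorem provides $\tau_0^\pm$.
\end{proof}

\subsection{Proof of \eqref{aim}} Fix one of the two signs and omit it from the notation. If $M\geq C\|b\|_*$, then $|q_k|\leq M/2$, and \eqref{regk} holds with $j_k+\tau_k/M$ in place of $j_k$. By \eqref{matrix} there is $a\in(H_{M/C,CM})$, $C=C(d,\theta)$, with
\[
a\nabla g_k=Mj_k+\tau_k\quad\text{on }O_k,\quad k_0\leq k<k_1.
\]
Fix $M$ so large that, in addition, universality applies to all such $a$.

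Put $\pi_k=\prod_{k_0\leq l<k}(1-q_l/M)$. Each $g_k$ is constant on both boundary spheres of $O_k$. So there is a compactly supported Lipschitz function $g$ with $\nabla g=\pi_k\nabla g_k$ on these annuli and $\nabla g=0$ elsewhere. By \eqref{bdry} and Claim \ref{absorb},
\[
\Lambda g=\sum_{k_0\leq k<k_1}\pi_k\big(M\mu_k-(M-q_k)\mu_{k+1}\big)=M\mu_{k_0}-M\pi_{k_1}\mu_{k_1}.
\]
Lemma \ref{flux} gives $|\log\pi_{k_1}|\leq C$. This holds for both signs, so
\[
\frac2{3M}\sum_k(q_k^+-q_k^-)\leq\sum_k\Big(\log\Big(1-\frac{q_k^-}M\Big)-\log\Big(1-\frac{q_k^+}M\Big)\Big)\leq C.
\]
In view of \eqref{gap}, this proves \eqref{aim} for the choice \eqref{vb}, with a constant independent of $\varepsilon$.

\subsection{End of the proof} Let $B=B(0,r)$ and $W\in\mathcal W_\theta$. Choose $f$ with $|f|\leq W\mathbf 1_B$ and $f\cdot\mathsf Pb=|\mathsf Pb|W\mathbf 1_B$. Put $v=\Delta^{-1}\dv f$, so that $\nabla v=\mathsf Pf$. By \eqref{w3}, $|v|\leq CrW_B$. Outside $2B$ we have $|v|/|y|+|\nabla v|\leq CW_B(r/|y|)^d$. Since $b$ is bounded and $\int|b|(1+|y|)^{-d}<\infty$,
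\[
\int_B|\mathsf Pb|W=\int b\cdot\nabla v=\sum_{Q\in\mathcal D}\int b\cdot\nabla(\phi_Qv).
\]

If $\ell(Q)\leq r$, then $|\nabla(\phi_Qv)|\leq W'+CW_B\,r/\ell(Q)$, with $W'$ from Lemma \ref{proj}. The right-hand side is a weight in $\mathcal W_{\theta'}$ whose mean over $Q$ is at most $CW_B\,r/\ell(Q)$. If $\ell(Q)>r$, then $|\nabla(\phi_Qv)|\leq CW_B(r/\ell(Q))^d$. So Proposition \ref{wtree}(\textit{ii}) gives
\[
[\mathsf Pb]_\theta(0,r)\leq C\sum_{Q\in\mathcal D}\min\big\{r^{1-d}\ell(Q)^{-1},\,\ell(Q)^{-d}\big\}\psi^*(Q).
\]
The integral of the minimum over $r>0$ is $C\ell(Q)^{1-d}$. By \eqref{aim} and translation invariance, $\|\mathsf Pb\|_\theta\leq C$. \qed

\appendix

\section{Quoted results}

In (A1) and (A2), $a\in(H_{1,K})$, $S$ is skew-symmetric with $\|S\|_{\rm BMO}\leq K$, and the constants depend only on $K$ and the dimension.

\smallskip

\noindent\textbf{(A1)} \cite[Theorem 2.1, Sect.\,3, Sect.\,5]{QX}. One has $|\int S\nabla u\cdot\nabla v|\leq C\|\nabla u\|_2\|\nabla v\|_2$, and the heat kernel of $-\nabla\cdot(a+S)\cdot\nabla$ satisfies \eqref{GB}.

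\smallskip

\noindent\textbf{(A2)} \cite[Sect.\,3]{LP}. There are $s>2$ and $\alpha\in\,]0,1[$ such that every weak solution to $\nabla\cdot(a+S)\cdot\nabla u=0$ in $B(y,R)$ satisfies, for $\rho\leq R/2$,
\[
\Big(\fint_{B(y,\rho)}|\nabla u|^s\Big)^{\frac1s}\leq\frac C\rho\mathop{\rm osc}_{B(y,3\rho/2)}u\leq C\Big(\frac R\rho\Big)^{1-\alpha}\Big(\fint_{B(y,R)}|\nabla u|^2\Big)^{\frac12}.
\]
This combines the Caccioppoli, reverse H\"older, local boundedness and Harnack inequalities proved there.

\smallskip

\noindent\textbf{(A3)} (The disc theorem, \cite[Ch.\,8, Sect.\,3]{H}.) Let $O\subset\R^d$, $d\geq2$, be open and connected. Let $f_0$, $f_1$ be smooth orientation-preserving embeddings into $O$ of a finite disjoint union of closed cubes. Then $f_1=\Phi\circ f_0$ for a diffeomorphism $\Phi$ of $\R^d$ equal to the identity off a compact subset of $O$. (To pass from discs to cubes, enlarge each cube slightly to a smooth convex body.)

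\smallskip

\noindent\textbf{(A4)} (Bogovski\u{\i}'s operator, \cite[Sect.\,III.3]{G}, with the Sobolev embedding.) Let $D$ be a bounded Lipschitz domain. There is a linear map $f\mapsto Y$, defined on bounded functions of mean zero in $D$, such that $Y$ is continuous, vanishes off $D$, and satisfies $\dv Y=f$ and $\|Y\|_\infty\leq C\,{\rm diam}(D)\|f\|_\infty$. The constant $C$ is invariant under translations and dilations of $D$.

\end{document}
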